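# A short proof that branch-continuous tree algebras capture the regular languages of infinite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumensath (2018) characterised the regular languages of infinite trees by branch-continuous tree algebras. We give a short elementary proof, based on one explicit formula for the product. We also show that the last clause of the original theorem is false as printed, and we prove it in two corrected forms.

## 1. Introduction

**Previous work.** Finiteness conditions alone do not force an algebra of infinite trees to recognise only regular languages [6]. Blumensath [2], building on [1] and on discussions with Colcombet, found order-theoretic axioms that do. The main theorem of [2], at the end of its §4.5, asserts the equivalence of four properties of a tree language:

1. definability in monadic second-order logic (MSO);
2. acceptance by a parity automaton;
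3. recognition by an algebra $\mathrm{Branch}(S)$ built from a finite meet-continuous $\omega$-semigroup $S$;
4. recognition by a finitary branch-continuous algebra.

The argument in [2] is the only full-length one I know. It turns a partial $\omega$-semigroup into a partial tree algebra, using cylindrical structures and unravellings. It then lifts two power-set monads to tree algebras by distributive laws. Finally, it verifies that a map defined by profiles of runs is a morphism.

The later paper [3] sketches the same construction and refers to [2] for associativity. The distributive law is re-derived for linear trees in [4], and [5] studies the expansion problem for a reformulated class of branch-continuous algebras. The results of [7] concern regular trees only.

**What is new.**

* *A shorter proof* (Section 3). We compute products by making a choice at every vertex and evaluating all the resulting threads. Associativity becomes one cut-and-paste argument, and the continuity axioms can be read off the formula. An automaton is translated on letters only. The proof needs no distributive laws, partial algebras, intermediate algebras, unravellings or profiles, and no case analysis for meet-continuity.
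* *A correction* (Sections 4 and 5). Clause 4 fails as printed, for two separate reasons. First, the continuity axioms must be restricted to non-empty sets. Second, even then one cannot demand both finite generation and lattice completeness. We prove the theorem with either one of these two demands. The equivalence of clauses 1–3 also holds with the printed definitions (Section 6).

**Credit.** The axioms, the algebra $\mathrm{Branch}(S)$, and the idea of returning to MSO through a supremum of infima come from [2]. Our threads are a variant of the traces used there, and resemble the paths in a run of an alternating automaton [8]. The $\omega$-semigroup in §3.2 is the parity version of the classical transition semigroup of a Büchi automaton [9].

We use two outside results, both of which [2] also relies on.

* **Rabin's theorem** [10, 11]. A tree language over a finite ranked alphabet is MSO-definable if and only if a nondeterministic parity automaton accepts it.
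* **Ramsey factorisation** [9]. Every infinite word over a finite semigroup can be cut into finite blocks whose products are $u,e,e,e,\dots$ for some $u$ and $e$.

## 2. Definitions and statement

### Trees and algebras

Let $A=(A_n)_{n<\omega}$ be a ranked set. The set $\mathbb T_nA$ consists of the finite and infinite trees in which a node labelled from $A_k$ has $k$ ordered children. Leaves other than the root may instead be *holes*, labelled by variables $x_0,\dots,x_{n-1}$. Each variable occurs at most once. A *vertex* is a node that is not a hole. Trees in $\mathbb T_0A$ are *closed*.

We write $f\circ t$ for the tree $t$ with $f$ applied to every vertex label. If $U$ is a tree labelled by sets, $s\lhd U$ means that $s$ is a *choice* from $U$: it has the same shape, and $s(v)\in U(v)$ at every vertex $v$.

For $T\in\mathbb{TT}A$, the tree $\operatorname{flat}T$ is obtained by plugging the *factors* $T(v)$ together. The hole $x_i$ of $T(v)$ receives the factor, or the variable, at the $i$-th child of $v$. Factors may be discarded, but none is duplicated.

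A *tree algebra* is a ranked set $A$ with a partial order on each $A_n$ and a monotone, arity-preserving product $\pi:\mathbb TA\to A$ such that
$$\pi(a(x_0,\dots,x_{n-1}))=a,\qquad \pi(\operatorname{flat}T)=\pi(\pi\circ T).$$
It is *sortwise finite* if every $A_n$ is finite, and *finitary* if it is also finitely generated.

For an alphabet $\Sigma$, the morphisms $\mathbb T\Sigma\to A$ are exactly the maps $\varphi(t)=\pi(\delta\circ t)$, where $\delta:\Sigma\to A$ preserves arities. The algebra *recognises* $L\subseteq\mathbb T_0\Sigma$ if $L=\varphi^{-1}[P]$ for such a morphism and an up-set $P\subseteq A_0$.

### Branch-continuity

A tree algebra $A$ is *weakly branch-continuous* if it has a subalgebra $K$ (a *skeleton*), generated by $K_0\cup K_1$, such that the following hold.

* **(J)** $\pi(\sup\circ\, U)=\sup_{s\lhd U}\pi(s)$ for every tree $U$ of non-empty subsets of $A$ that have suprema.
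* **(M)** Non-empty subsets of $K_n$ have infima in $A$, and $\pi(\inf\circ\, U)=\inf_{s\lhd U}\pi(s)$ for every tree $U$ of non-empty subsets of $K$.
* **(G)** Every element of $A$ is the supremum of a non-empty set of such infima.

It is *branch-continuous* if, in addition, every $A_n$ is a complete and completely distributive lattice. This is the definition of [2], restricted to non-empty sets.

An *$\omega$-semigroup* $S$ consists of ordered sets $S_1$ and $S_0\neq\emptyset$ with monotone, associative products
$$S_1^+\to S_1,\qquad S_1^*S_0\cup S_1^\omega\to S_0 .$$
It is *meet-continuous* if the equation in (M) holds for every word of subsets that have infima.

### The algebra Branch(S)

The set of *moves* of arity $n$ is
$$M_n=S_0\cup\{ax_i: a\in S_1,\ i<n\},$$
ordered as the disjoint union of $S_0$ and $n$ copies of $S_1$. A *move tree* is a tree $c$ in which every vertex of arity $k$ is labelled by a non-empty subset of $M_k$.

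A *thread* of $c$ starts at the root and picks a move from $c(v)$ at each vertex $v$ it visits. A move $b\in S_0$ ends the thread. A move $ax_i$ sends it to the $i$-th child, where it ends if that child is a hole. The *value* of the thread is

* $a_0\cdots a_{r-1}b$, if it ends with the move $b$;
* $(a_0\cdots a_r)x_j$, if it ends in the hole $x_j$;
* $a_0a_1\cdots$, if it is infinite.

Here $a_0,a_1,\dots\in S_1$ are the coefficients of its moves. For $c$ of arity $n$, let $\operatorname{val}c\subseteq M_n$ be the non-empty set of values of its threads.

A tree of single moves has exactly one thread. Since labels are non-empty and a thread visits each vertex at most once,
$$\operatorname{val}c=\bigcup_{s\lhd c}\operatorname{val}s. \tag{V}$$

For non-empty $Y\subseteq M_n$, let $\langle Y\rangle$ be the family of all up-sets of $M_n$ that include $Y$. Write $\langle m\rangle$ for $\langle\{m\}\rangle$. The elements of arity $n$ of $\mathrm{Branch}(S)$ are the non-empty unions of such families, ordered by inclusion. One can think of $\langle Y\rangle$ as a conjunction of moves, and of a general element as a disjunctive normal form. The product is
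$$\pi(t)=\bigcup_{c\lhd t}\langle\operatorname{val}c\rangle. \tag{P}$$

This is the structure $\mathbb{DU}(\mathrm{TA}(S))$ of [2], written out and with empty sets omitted. Indeed, $\mathrm{TA}(S)$ evaluates a tree of single moves along its thread. By (V), $\mathbb U$ then sends $c$ to the upward closure of $\operatorname{val}c$, and $\mathbb D$ gives (P).

### The theorem

**Theorem.** Let $\Sigma$ be a finite ranked alphabet and $L\subseteq\mathbb T_0\Sigma$. The following are equivalent.

1. $L$ is MSO-definable.
2. $L$ is accepted by a nondeterministic parity automaton.
3. $L$ is recognised by $\mathrm{Branch}(S)$ for a finite meet-continuous $\omega$-semigroup $S$.
4. $L$ is recognised by a sortwise finite, branch-continuous tree algebra.
5. $L$ is recognised by a finitary, weakly branch-continuous tree algebra.

The equivalence (1)⇔(2) is Rabin's theorem. Section 3 proves (2)⇒(3)⇒(4)⇒(1) and (5)⇒(1). Section 4 proves (2)⇒(5).

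## 3. The proof

### 3.1 Branch(S) is branch-continuous: (3)⇒(4)

We first observe that (P) may be evaluated on any normal forms of the labels.

**Lemma 1.** Suppose that $t(v)=\bigcup_{Y\in D(v)}\langle Y\rangle$ at every vertex $v$. Then
$$\pi(t)=\bigcup_{c\lhd D}\langle\operatorname{val}c\rangle .$$

*Proof.* For $c\lhd D$, let ${\uparrow}c$ be $c$ with each label closed upwards. Then ${\uparrow}c\lhd t$, and every choice from $t$ includes some such ${\uparrow}c$, label by label. Larger labels give more threads, so $\pi(t)=\bigcup_{c\lhd D}\langle\operatorname{val}{\uparrow}c\rangle$.

Now $\operatorname{val}c\subseteq\operatorname{val}{\uparrow}c$. By monotonicity in $S$, every value of ${\uparrow}c$ lies above a value of $c$. Hence $\langle\operatorname{val}{\uparrow}c\rangle=\langle\operatorname{val}c\rangle$. ∎

**Lemma 2.** For every finite $\omega$-semigroup $S$, the structure $B=\mathrm{Branch}(S)$ is a sortwise finite, branch-continuous tree algebra.

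*Proof.* **Order.** The elements of $B_n$ are the non-empty families of non-empty up-sets that are closed under passing to larger up-sets. Each has $M_n$ as a member. So $B_n$ is closed under union and intersection, and is a finite distributive lattice.

The product is monotone by (P). Axiom (J) also follows from (P), because $c\lhd\sup\circ\,U$ holds exactly when $c\lhd s$ for some $s\lhd U$.

**Algebra laws.** The unit law holds because $\operatorname{val}Y(x_0,\dots,x_{n-1})=Y$.

For associativity, take $T\in\mathbb{TT}B$. Let $C$ range over the trees of the same shape with $C(v)\lhd T(v)$ for all $v$. The trees $\operatorname{flat}C$ are exactly the choices from $\operatorname{flat}T$, since no factor is duplicated and every discarded factor admits a choice. By (P) and Lemma 1,
$$\pi(\operatorname{flat}T)=\bigcup_C\langle\operatorname{val}(\operatorname{flat}C)\rangle,\qquad
\pi(\pi\circ T)=\bigcup_C\langle\operatorname{val}(\operatorname{val}\circ\, C)\rangle .$$

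Cut a thread of $\operatorname{flat}C$ at the borders of the factors. Each part is a thread of some $C(v)$, and it leaves through the hole $x_i$ exactly when its value has the form $ax_i$. So the values of the parts form a thread of $\operatorname{val}\circ\,C$. Every thread of $\operatorname{val}\circ\,C$ arises in this way, by pasting together threads that realise its moves. The two threads have the same value, because $S$ is associative. Thus the two unions agree term by term.

**Skeleton.** Put $K_n=\{\langle m\rangle:m\in M_n\}$. Since $\langle Y\rangle=\bigcap_{m\in Y}\langle m\rangle$, axiom (G) holds.

By Lemma 1, a tree with labels $\langle c(v)\rangle$ has product $\langle\operatorname{val}c\rangle$. If all $c(v)$ are singletons, then so is $\operatorname{val}c$. Hence $K$ is a subalgebra. For general $c$, (V) gives $\langle\operatorname{val}c\rangle=\bigcap_{s\lhd c}\langle\operatorname{val}s\rangle$, which is (M).

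Finally, $K_0\cup K_1$ generates $K$. The element $\langle b\rangle\in K_n$ is the product of the one-vertex tree in $\mathbb T_nK$ labelled $\langle b\rangle\in K_0$. The element $\langle ax_i\rangle$ is the product of $\langle ax_0\rangle(x_i)$. ∎

### 3.2 From automata to Branch(S): (2)⇒(3)

Let the automaton have state set $Q$, initial state $\iota$, and priorities $\Omega:Q\to\{0,\dots,d\}$, where $d\geq1$. Its transitions have the form $(q,\sigma,q_0,\dots,q_{n-1})$ with $\sigma\in\Sigma_n$. A run is accepting if it starts in $\iota$ and the $\liminf$ of the priorities is even on every infinite branch. After adding an unreachable state, we may assume that every letter has a transition.

Add an error state to get $Q'=Q\cup\{\dagger\}$. Let
$$S_1=\mathcal P(Q'\times\{0,\dots,d\}\times Q'),\qquad S_0=\mathcal P(Q'),$$
both ordered by *reverse* inclusion. A *path* through $R_0,R_1,\ldots\in S_1$ is a sequence of triples $(p_j,k_j,p_{j+1})\in R_j$. Define, with each set ranging over all paths,
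$$\begin{aligned}
R_0\cdots R_r&=\{(p_0,\min\nolimits_j k_j,p_{r+1})\},\\
R_0\cdots R_rZ&=\{p_0: p_{r+1}\in Z\},\\
R_0R_1\cdots&=\{p_0:\liminf\nolimits_j k_j\text{ is odd}\}.
\end{aligned}$$

These products are associative: paths can be cut and pasted, and replacing finite blocks of priorities by their minima preserves the $\liminf$. They are monotone and meet-continuous, because meets are unions and a witness uses one element of each factor.

For $p,q\in Q$, put
$$e(p,q)=\{(p,\Omega(p),q)\}\cup\{(p',1,\dagger):p'\in Q'\setminus\{p\}\},\qquad f(p)=Q'\setminus\{p\}.$$
Let $F$ be the up-set $\{Z\in S_0:\iota\notin Z\}$.

Consider a word $e(p_0,q_0)\,e(p_1,q_1)\cdots$ that is infinite or ends with a letter $f(p_r)$. There is exactly one path from $\iota$ through its $e$-letters, and after a mismatch of states this path stays in $\dagger$ with priority 1. So the product of the word lies in $F$ exactly when

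* $p_0=\iota$,
* $q_j=p_{j+1}$ for all $j$, and
* if the word is infinite, $\liminf_j\Omega(p_j)$ is even.

For a transition $\tau=(q,\sigma,q_0,\dots,q_{n-1})$, put
$$Y_\tau=\begin{cases}\{e(q,q_i)x_i:i<n\}&\text{if }n>0,\\ \{f(q)\}&\text{if }n=0.\end{cases}$$
Let $\delta(\sigma)$ be the union of the $\langle Y_\tau\rangle$ over all transitions $\tau$ for $\sigma$. Let $\varphi(t)=\pi(\delta\circ t)$ be the induced morphism.

Let $t$ be closed. By Lemma 1, $F\in\varphi(t)$ if and only if we can choose a transition $\tau_v$ for each letter $t(v)$ so that all threads of the move tree $v\mapsto Y_{\tau_v}$ have their value in $F$. This move tree has exactly one thread along each branch of $t$, and no others. By the three conditions above, the requirement says precisely that the $\tau_v$ form an accepting run. Hence $L$ is the preimage under $\varphi$ of the up-set $\{I:F\in I\}$. ∎

### 3.3 From algebras to logic: (4)⇒(1) and (5)⇒(1)

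Let $A$ be sortwise finite and weakly branch-continuous, with skeleton $K$. Words are non-branching trees, so $K_1$ and $K_0$ form a finite $\omega$-semigroup. We use its moves.

A move $m\in M_n$ is itself a tree in $\mathbb T_nK$, namely $b$ or $a(x_i)$, so it has a product $\pi(m)\in K_n$. Every element of $K_n$ has this form, because it is the product of a non-branching tree, and such a tree has at most one hole. By (G), every $a\in A$ can therefore be written as
$$a=\sup_{Y\in D_a}\ \inf_{m\in Y}\pi(m),$$
where $D_a$ is a non-empty family of non-empty sets of moves.

Let $t\in\mathbb T_0A$, and let $D(v)$ be any such family for $t(v)$. Apply (J), then (M), then associativity:
$$\pi(t)=\sup_{c\lhd D}\ \inf_{s\lhd c}\pi(\pi\circ s)=\sup_{c\lhd D}\ \inf_{s\lhd c}\pi(\operatorname{flat}s). \tag{E}$$
Here $\operatorname{flat}s$ is just the word read along the unique thread of $s$.

For trees with labels in a fixed finite set, such as $\delta[\Sigma]$, formula (E) can be evaluated in MSO.

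* The labellings $c$ and $s$ take boundedly many values, so MSO can quantify over them.
* The thread of $s$ is the least set of vertices that contains the root and is closed under following the moves.
* The product of a finite segment of the thread is checked by guessing the products of its suffixes. By Ramsey factorisation, an infinite thread has product $b$ if and only if it can be cut into blocks with products $u,e,e,\dots$ such that $ue^\omega=b$.
* Since $A_0$ is finite, each infimum and supremum in (E) is determined by which of finitely many values occur.

So for each morphism $\varphi$ and each $a\in A_0$, the condition $\varphi(t)=a$ is MSO-definable. Hence so is every language that $A$ recognises. ∎

This completes the equivalence of (1)–(4).

## 4. Keeping finite generation: (2)⇒(5)

Take $S$ and $\varphi$ from §3.2, and $B$ and $K$ from Lemma 2. Let $k\geq2$ bound the arities in $\Sigma$. Let $A\subseteq B$ be the subalgebra generated by $B_0\cup\dots\cup B_k$. It is finitary, and it contains $K$ and the image of $\varphi$. So it recognises $L$, and it remains to check the axioms.

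We claim that, for every non-empty $Y\subseteq M_n$, both $\bigcap_{m\in Y}\langle m\rangle$ and $\bigcup_{m\in Y}\langle m\rangle$ lie in $A$.

Group the moves of $Y$ by their variable, with one further group for $Y\cap S_0$. The intersection or union over a non-empty group is the product of a tree $u$ or $u(x_i)$ with $u\in B_0\cup B_1$. The semigroup has the left identity $\mathbf 1=\{(p,d,p):p\in Q'\}$. Combine the trees for the groups by repeated use of the binary label $\langle\mathbf 1x_0\rangle\cap\langle\mathbf 1x_1\rangle$ or $\langle\mathbf 1x_0\rangle\cup\langle\mathbf 1x_1\rangle$, respectively. No variable is repeated, and by Lemma 1 the product is the required element. This proves the claim.

Since $A$ contains these intersections, it inherits (M) and (G) from $B$.

It inherits (J) once we know that every supremum $I$ in $A$ of a non-empty set $H\subseteq A_n$ equals $\bigcup H$. Let $X$ be a non-empty up-set with $X\notin\bigcup H$. Then $X\neq M_n$, so by the claim $A$ contains
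$$\bigcup_{m\notin X}\langle m\rangle=\{X'\text{ an up-set}:X'\not\subseteq X\}.$$
This element is an upper bound of $H$, and $X$ is not a member of it. Hence $X\notin I$, and so $I=\bigcup H$. ∎

## 5. Both corrections are necessary

Nothing in this section or the next is needed for the proof of the Theorem.

**Proposition 3.** Let $A$ be a tree algebra in which $A_0$ has a least element $\bot$. If (J) is also imposed for empty sets, as in [2], then $A_0=\{\bot\}$.

*Proof.* Let $b\in A_0$. Let $b'\in A_1$ be the product of the one-vertex tree $b$, regarded as an element of $\mathbb T_1A$. Associativity gives $\pi(b'(\bot))=b$. Writing $\bot=\sup\emptyset$, axiom (J) gives $\pi(b'(\bot))=\bot$. ∎

The cause is that a tree may omit a variable; compare the role of linearity in [4].

The second problem remains after empty sets are excluded. The step (3)⇒(4) in [2] does not check finite generation, and this gap cannot be filled.

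**Proposition 4.** Let $g,h$ be unary letters and $y,z$ constants. No finitary branch-continuous algebra recognises the finite language $\{g(y),h(z)\}$.

*Proof.* Let $A$ be finitary and branch-continuous, with skeleton $K$ and with generators of arity at most $k$, where $k\geq1$.

**Upper bound.** We show that $|A_n|\leq n^{O(n)}$. Write an element of $A_n$, $n\geq 2$, as the product of a tree of generators. Call a vertex a *fork* if at least two of its children have a hole at or below them. There are fewer than $n$ forks.

The other vertices form at most $kn+1$ connected pieces, each with at most one exit to a fork or a hole. Replace each piece by its product in $A_0\cup A_1$. The resulting tree has the same product and $O(n)$ nodes. Its labels lie in $A_0\cup\dots\cup A_k\cup\{x_0,\dots,x_{n-1}\}$. There are only $n^{O(n)}$ such trees.

**Lower bound.** Suppose that $ab\not\leq ab'$ for some $a\in K_1$ and $b,b'\in K_0$. For each non-empty family $\mathcal F$ of $n$-element subsets of $\{0,\dots,2n-1\}$, completeness provides an element
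$$w_{\mathcal F}=\sup_{E\in\mathcal F}\ \inf_{i\in E}\pi(a(x_i))\in A_{2n}.$$

Fix an $n$-element set $E_0$. Put $b_i=b$ for $i\in E_0$, and $b_i=b'$ otherwise. By (E),
$$\pi\bigl(w_{\mathcal F}(b_0,\dots,b_{2n-1})\bigr)=\sup_{E\in\mathcal F}\ \inf_{i\in E}ab_i .$$
This is at least $ab$ if $E_0\in\mathcal F$, and at most $ab'$ otherwise. So $w_{\mathcal F}$ determines $\mathcal F$, and
$$|A_{2n}|\geq2^{\binom{2n}{n}}-1 .$$
For large $n$ this contradicts the upper bound.

**Conclusion.** For $a\in K_1$, the product $ab$ therefore does not depend on $b\in K_0$. So the value of a thread in a closed tree depends only on its first move. By (E), the product of a closed tree depends only on its root label. No morphism can then separate $g(y)$ from $g(z)$. ∎

## 6. The other conventions of [2]

**Clause (3) as printed.** In [2], $S$ may be partial and $\mathrm{Branch}(S)$ includes empty sets. By Proposition 3, that larger structure is not associative. It still makes sense to recognise languages by product-preserving maps into it, and clause (3) remains equivalent to (1) under this reading.

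For one direction, our $\mathrm{Branch}(S)$ lies inside the printed one, with the same order and product. So §3.2 proves the printed (3).

Conversely, every product-preserving map has the form $t\mapsto\pi(\delta\circ t)$. With the printed product, $X\in\pi(t)$ holds if and only if there is $c\lhd t$ such that, for all $s\lhd c$, the thread of $s$ has a defined value in $X$. After adjoining zeros to $S$ for the undefined products, this is MSO-definable as in §3.3.

**The empty join in (G).** One could restrict only (J) and (M) to non-empty sets, and let (G) produce the least element $\bot_n$ of $A_n$ as an empty join. This enlarges the class in (4), but (4)⇒(1) still holds.

To see this, assume $|A_0|>1$ and let $t$ be closed. Let $Z$ be a set of non-root vertices that is closed under descendants. Define $t_Z$ by labelling the vertices in $Z$ with top elements and, in every other label, substituting $\bot_0$ for those variables whose child lies in $Z$. Arities are kept. By associativity, $\pi(t_Z)$ is the product of $t$ with the subtrees in $Z$ replaced by leaves $\bot_0$. Hence $\pi(t_Z)\leq\pi(t)$.

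If $\pi(t)\neq\bot_0$, let $Z$ be the union of all subtrees with product $\bot_0$. The subtrees rooted outside $Z$ keep their products, so $\pi(t_Z)=\pi(t)$. Moreover, $t_Z$ has no label $\bot_n$. Indeed, $\bot_n$ lies below the constant $\bot_0$ regarded in arity $n$, so it forces its subtree to have product $\bot_0$.

Thus $\pi(t)$ is the supremum of the values $\pi(t_Z)$ over those $Z$ for which $t_Z$ has no label $\bot_n$. Formula (E) applies to these trees, and MSO can quantify over $Z$.

Proposition 4 also holds for this larger class. If one of the four letters were sent to a least element, monotonicity would put $g(z)$ or $h(y)$ into the language. So (E) applies to the trees in question, and the proof is unchanged.
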